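# Sharp Natural Sensitivity Analysis with Arbitrary Covariates and Unrestricted Confounding

Claude

*Autonomous unpublished manuscript*

**Abstract.** A natural sensitivity analysis bounds a causal effect when an assumption may fail for a given proportion of the population. Duarte (2026) showed that, for discrete variables, the sharp bounds solve a polynomial program. This paper admits arbitrary covariates. If one covariate is continuous, the sharp bounds in every finite causal model are obtained by penalizing the covariate-free program, averaging its value, and maximizing over one multiplier per relaxed assumption. The program need not be convex. The paper then solves the confounding mixture model of Bonvini and Kennedy (2022) with no restriction on who is confounded, for any covariate distribution, bounded outcome and finite number of treatments. The worst case is a cutoff rule. For a binary treatment and a continuous covariate, the independence restriction in their main analysis overstates the robustness value by a factor of at least two. With discrete covariates, exact computation is NP-hard in general but takes polynomial time for empirical distributions. Under margin and rate conditions, the bounds have a root-$n$ normal estimator that does not require propensity scores bounded away from zero.

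## 1 Introduction

Researchers can often defend a causal assumption for most of a population, though not for all of it. Consider the effect of a university degree on a person's vote. Given age and income, education may be as good as random for most respondents, while an unrecorded family background drives both education and vote for a minority. One would like to know how large this minority must be to put the sign of the effect in doubt.

Duarte (2026) calls such questions *natural sensitivity problems*. The main theorem of that paper (Theorem 1) represents them as polynomial programs when all variables are discrete. Its Theorem 5 solves the program for confounding with a binary treatment, a binary outcome and no covariates. Neither result covers the example, because income is continuous. Averaging covariate-specific bounds does not help, since the confounded units may be concentrated at some income levels. Finding their worst allocation is an infinite-dimensional nonconvex problem.

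Bonvini and Kennedy (2022) formulated this confounding model with covariates. They noted that direct optimization would require fitting regressions on all subsamples of a given size, and they proceeded by making membership in the confounded group conditionally independent of the outcome. In the example, that restriction is doubtful for the same reason that unconfoundedness is.

This paper makes three contributions. First, Section 4 extends Duarte's main theorem to arbitrary covariates, for every finite model and any number of simultaneous relaxations. The resulting formula is exact when the covariate distribution has no atoms, and its error is otherwise controlled by the largest atoms. Second, Section 5 gives the identified set of the unrestricted confounding model for every observed distribution and determines the complexity of computing it. Third, Section 5.3 develops inference for these bounds. Section 6 works through an example, which also shows that the condition on atoms cannot be dropped. Proofs are in the appendices.

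## 2 Related Literature

The polynomial representation of discrete causal models is due to Duarte et al. (2024). Sensitivity to a fraction of confounded units goes back to Rosenbaum (1987); see Wu and Li (2023) for a recent treatment of matched designs. The closest results on confounding are those of Bonvini and Kennedy (2022) and Duarte (2026) described above. I use the trimming argument of Horowitz and Manski (1995), and I extend the piecewise concavity that Duarte found in the binary case.

Covariate-assisted bounds for linear programs are studied by Ji, Lei and Spector (2023) and Ben-Michael (2025). The work closest to Section 4 is Semenova, Khandamiryan and Korobka (2026). They show that one shadow price handles a population-wide cap on monotonicity violations, and they estimate sharp principal-stratum bounds efficiently. Their conditional problems are convex, whereas relaxing unconfoundedness gives a nonconvex problem. To handle this I use two classical tools: Aumann's (1965) integral, and the Shapley–Folkman argument for duality gaps (Aubin and Ekeland, 1976).

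The computational results are related to audits that delete observations from a regression (Broderick, Giordano and Meager, 2020; Freund and Hopkins, 2023; Rubinstein and Hopkins, 2024). Here the confounded units remain in the target population, so the objective differs. The exchange argument in Theorem 3 is a form of pipage rounding (Ageev and Sviridenko, 2004). The use of cross-fitting with a margin condition follows Bonvini and Kennedy (2022).

## 3 Preliminaries

The covariate $X$ takes values in a standard Borel space $\mathcal X$. It is *atomless* if no single value has positive probability. This holds whenever one of its coordinates is continuously distributed. Vector inequalities are componentwise, and a minimum over the empty set is $+\infty$.

A *finite model* for discrete variables $V$ is parameterized by its generalized principal strata probabilities $\eta$. These lie in a compact set $\mathcal H$ defined by polynomial equalities and weak inequalities. The following are polynomials in $\eta$:

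- the distribution of $V$;
- the proportions $v(\eta)\in[0,1]^K$ for which each of $K$ assumptions is relaxed;
- the estimand $z(\eta)$, a mean of a function of the potential outcomes.

Let $B=\max_{\mathcal H}z-\min_{\mathcal H}z$, and let $\mathcal H(p)$ contain the parameters under which $V$ has distribution $p$. By Theorem 1 and Corollary 3 of Duarte (2026), the sharp lower bound without covariates is
$$\min\{z(\eta):\eta\in\mathcal H(p),\ v(\eta)\le\theta\}.$$

Write $p_x$ for the distribution of $V$ given $X=x$. I assume that each $\mathcal H(p_x)$ is nonempty, so that the data do not refute the fully relaxed model.

## 4 Theory for Natural Sensitivity Analyses with Covariates

### 4.1 The sensitivity problem

The retained assumptions are imposed at each covariate value. The violation proportions are bounded only in the whole population.

**Definition 1 (Sensitivity problem with covariates).** A measurable map $x\mapsto\eta(x)\in\mathcal H(p_x)$ is *admissible at* $\theta\ge0$ if $E[v(\eta(X))]\le\theta$. The identified set consists of the values $E[z(\eta(X))]$ over admissible maps. Its infimum and supremum are $L(\theta)$ and $U(\theta)$.

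I state results for $L$; those for $U$ follow by changing the sign of the estimand. When $K=1$ and $0<L(0)<\infty$, the robustness value $\theta^\star$ is the smallest $\theta$ with $L(\theta)\le0$, if there is one.

### 4.2 Solving the problem

For $\lambda\in[0,\infty)^K$, define
$$
\psi_x(\lambda)=\min_{\eta\in\mathcal H(p_x)}\{z(\eta)+\lambda\cdot v(\eta)\},\qquad
D(\theta)=\sup_{\lambda\ge0}\{E[\psi_X(\lambda)]-\lambda\cdot\theta\}.
$$
The first problem has the size of the covariate-free program. The second is a concave maximization in $K$ variables.

**Theorem 1 (Sensitivity with arbitrary covariates).** *Let $\delta$ be the largest probability that $X$ assigns to a set of at most $K$ points.*

*(i) The bound $L(\theta)$ is attained whenever it is finite, and*
$$L(\theta+\delta\mathbf 1)-B\delta\le D(\theta)\le L(\theta).$$
*If $K=1$, the left side can be replaced by $L(\theta)-B\delta$.*

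*(ii) If $X$ is atomless, then $L=D$. The identified set is empty if $D(\theta)=\infty$ and equals $[L(\theta),U(\theta)]$ otherwise.*

*(iii) Fix a finite model with rational coefficients. For finitely supported $X$ and rational inputs, a value $\widetilde L$ satisfying*
$$L(\theta+\varepsilon\mathbf 1)-\varepsilon\le\widetilde L\le L(\theta)$$
*can be computed in time polynomial in the input length and $1/\varepsilon$.*

In particular, one continuous covariate makes the lower sensitivity curve convex, whatever the causal graph.

Conditional effects such as the local average treatment effect are ratios $E[z_1]/E[z_2]$. As usual, their lower bound is at least $b$ exactly when the lower bound for $z_1-bz_2$ is nonnegative. The theorem therefore covers them too.

## 5 Sensitivity Analysis under Classic Confounding

### 5.1 Sharp bounds

Let the treatment $A$ take $k\ge2$ values. Potential outcomes lie in a Borel set $\mathcal Y$ with $\{0,1\}\subseteq\mathcal Y\subseteq[0,1]$, and $Y=Y(A)$. The distribution $P$ of $(X,A,Y)$ is arbitrary. The sensitivity model requires only a latent indicator $H$ such that
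$$P(H=1)\le\theta,\qquad A\perp\!\!\!\perp (Y(a))_a\mid X,\,H=0. \tag{1}$$
The estimand is $\tau=\sum_a\gamma_aE[Y(a)]$, with $|\gamma_a|\le1$. The average treatment effect (ATE) has $(\gamma_0,\gamma_1)=(-1,1)$. As before, $L$ and $U$ denote the sharp bounds.

Put
$$W(a)=\gamma_aY(a)-\min(\gamma_a,0),\qquad W=W(A),\qquad \gamma_-=\sum_a\min(\gamma_a,0).$$
Each $W(a)$ lies in $[0,1]$ and can equal zero. Moreover,
$$\tau=\tau_{\min}+E\sum_{a\ne A}W(a),\qquad \tau_{\min}=\gamma_-+E[W]. \tag{2}$$
Here $\tau_{\min}$ is the no-assumption bound of Manski (1990).

Fix $x$, which I often suppress. Define
$$\pi_a=P(A=a\mid x),\qquad T_a(c)=P(A=a,W\le c\mid x),\qquad Q_a(u)=\inf\{c:T_a(c)\ge u\}.$$
The mean of the lowest $u$ units of mass in arm $a$ is
$$m_a(u)=\frac1u\int_0^uQ_a(u')\,du'\quad(0<u\le\pi_a),\qquad m_a(0)=0.$$
For a vector $0\le t\le\pi$ with total $s=\sum_at_a$, let
$$F_x(t)=\sum_a(s-t_a)\,m_a(t_a),\qquad \psi_x(\lambda)=\min_{0\le t\le\pi}\{F_x(t)+\lambda(1-s)\}. \tag{3}$$
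The coordinate $t_a$ represents $P(H=0,A=a\mid x)$.

**Theorem 2 (Sharp bounds under unrestricted confounding).** *For every $P$ and $\theta\in[0,1]$, the following hold.*

*(i) The identified set under (1) is $[L(\theta),U(\theta)]$, where*
$$L(\theta)=\tau_{\min}+\min\{E[F_X(t(X))]:0\le t(X)\le\pi(X),\ E[s(X)]\ge1-\theta\}. \tag{4}$$

*(ii) The minimum in (3) is attained by a cutoff rule $t_a=T_a(c_a)$. This corresponds to $H=1\{W>c_A(X)\}$.*

*(iii) If $X$ is atomless, then*
$$L(\theta)=\tau_{\min}+\sup_{\lambda\ge0}\{E[\psi_X(\lambda)]-\lambda\theta\}. \tag{5}$$
*If in addition $\tau_{\min}\le0<L(0)$, then*
$$\theta^\star=\sup_{\lambda>0}\frac{\tau_{\min}+E[\psi_X(\lambda)]}{\lambda}.$$
*For general $X$, the left side of (5) minus the right side lies between $0$ and $(k-1)\max_xP(X=x)$.*

As in Duarte (2026), the unconfounded component may omit a treatment arm. This convention is immaterial when every $\pi_a>0$ and zero is in the conditional support of $W$ in every arm. In that case $F_x$ is continuous, and replacing $t$ by $(1-u)t+u\pi$ with $u\downarrow0$ approaches the same bound.

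**Corollary 1 (Binary treatment and outcome).** *Let $p_{ay}=P(A=a,Y=y\mid x)$ and $\mu_a=p_{a1}/\pi_a$, with $0/0=0$. For the ATE, $\tau_{\min}=-P(A\ne Y)$ and*
$$
\psi_x(\lambda)=\min\begin{cases}
\pi_0\mu_1+\pi_1(1-\mu_0),\\
p_{10}(1-\mu_0)+\lambda p_{11},\\
p_{01}\mu_1+\lambda p_{00},\\
\lambda\min\{\pi_0,\ \pi_1,\ p_{00}+p_{11}\}.
\end{cases}
$$

Let $L_{\rm BK}$ and $\theta^\star_{\rm BK}$ denote the bound and robustness value when $H\perp\!\!\!\perp(A,Y)\mid X$ is added to (1). This is the main model of Bonvini and Kennedy (2022).

**Corollary 2 (Effect of the independence restriction).** *If $k=2$ and $X$ is atomless, then $L(\theta/2)\le L_{\rm BK}(\theta)$. Hence, for an ATE with $L(0)>0$,*
$$\theta^\star\le\tfrac12\,\theta^\star_{\rm BK}.$$
*Every ratio $\theta^\star/\theta^\star_{\rm BK}$ in $(0,\tfrac12]$ occurs.*

### 5.2 Discrete covariates

With atoms, (4) is still exact, but its evaluation is a combinatorial problem.

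**Theorem 3 (Structure and complexity).** *Suppose $X$ and $Y$ have finite support.*

*(i) Some minimizer of (4) has $E[s(X)]=1-\theta$ and assigns every cell of $(X,A,W)$, with at most one exception, entirely to $H=0$ or entirely to $H=1$.*

*(ii) If $P$ is the empirical distribution of $n$ units, all the values $L(j/n)$, $0\le j\le n$, can be computed exactly with $O(n^2)$ arithmetic operations for $k=2$, and $O(n^3)$ for any $k$.*

*(iii) For binary $A$ and $Y$ and rational cell probabilities written in binary, deciding whether the ATE has $L(1/5)\le0$ is NP-complete. This remains true when $X$ is independent of $(A,Y)$.*

For binary variables and no covariates, part (i) recovers the candidate sets in Theorem 5 of Duarte (2026). Part (ii) replaces the search over subsamples for discrete covariates. The binary confounding model is a finite model, through Duarte's augmented strata. Part (iii) therefore shows that the polynomial-time approximation in Theorem 1(iii) cannot be made exact unless P = NP.

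### 5.3 Statistical inference

At any positive $\theta$, the bound is stable in the observed distribution without an overlap assumption.

**Proposition 1 (Stability).** *If $P$ and $P'$ have atomless covariates and total variation distance $\varepsilon$, then for $\theta>0$,*
$$|L_P(\theta)-L_{P'}(\theta)|\le\Big(1+\frac{2(k-1)}{\theta}\Big)\varepsilon.$$

A normal limit requires more structure. For each arm, let $\nu_a$ be either counting measure on a finite subset of $[0,1]$ or Lebesgue measure on $[0,|\gamma_a|]$. Let $\nu$ be the resulting measure on pairs $(a,w)$. In this subsection, $p_x$ is the $\nu$-density of $(A,W)$ given $x$.

For a density $p$ and cutoffs $c$, write $S_c=\{(a,w):w\le c_a\}$. Let $G(p,c,\lambda)$ be the objective in (3) at $t_a=T_a(c_a)$. Choose minimizing cutoffs $c(p,\lambda)$ measurably, with $c_a=Q_a(t_a)$ if $t_a>0$ and $c_a=-1$ otherwise. With $t_a,m_a,s$ evaluated at this minimizer, define
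$$
\chi(A,W;p,\lambda)=\gamma_--\lambda\theta+
\begin{cases}
\sum_bm_b+\dfrac{s}{t_A}(W-m_A),&W\le c_A,\\[4pt]
W+\lambda,&W>c_A.
\end{cases}
$$
The first branch is the augmented inverse probability weighted score within the worst-case unconfounded component. Let $\vartheta(\lambda)=1-E[s(p_X,\lambda)]$ be the confounded proportion at multiplier $\lambda$.

Split an i.i.d. sample into three equal folds.

1. On the first fold, fit probability densities $\hat p_x$.
2. On the second, let $\hat\vartheta(\lambda)$ be the average of $1-s(\hat p_X,\lambda)$. Set $\hat\lambda=\inf\{\lambda>0:\hat\vartheta(\lambda)\le\theta\}$, or $\hat\lambda=1$ if this is zero or infinite.
3. On the third, average $\chi(A,W;\hat p_X,\hat\lambda)$.

Rotate the folds, and let $\hat L$ be the mean of the three results.

**Theorem 4 (Root-$n$ inference).** *Suppose the densities $p_x$ are uniformly bounded. Suppose also that the following hold for some $C<\infty$, some $\alpha\in(0,1)$, and a compact interval $\Lambda\subset(0,\infty)$ with an interior point $\lambda_\theta$.*

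*(a) $\vartheta(\lambda_\theta)=\theta$, and $|\vartheta(\lambda)-\theta|\ge|\lambda-\lambda_\theta|/C$ on $\Lambda$.*

*(b) $P(\kappa_\lambda(X)\le u)\le Cu^\alpha$ for all $\lambda\in\Lambda$ and $u>0$. Here $\kappa_\lambda(x)$ is the largest $\kappa\in[0,1]$ such that*
$$G(p_x,c,\lambda)-\psi_x(\lambda)\ge\kappa\,\nu\big(S_c\triangle S_{c(p_x,\lambda)}\big)^2\quad\text{for all }c.$$

*(c) $\sup_x\|\hat p_x-p_x\|_\infty=O_P(\rho_n)$, where $\rho_n^{\alpha(1+\alpha)}=o(n^{-1/2})$.*

*Then*
$$\sqrt n\{\hat L-L(\theta)\}\rightsquigarrow N(0,\sigma^2),\qquad \sigma^2=\operatorname{Var}\chi(A,W;p_X,\lambda_\theta).$$
*The sample variance of the fitted scores is consistent for $\sigma^2$.*

Condition (b) limits near ties between cutoff rules. For the binary ATE, it holds for every $\alpha<1$ whenever $(\pi_1,\mu_0,\mu_1)(X)$ has a bounded density on $[0,1]^3$ (Appendix C.3). Any rate $\rho_n=n^{-\beta}$ with $\beta>1/4$ then satisfies (c). This includes uniformly distributed propensity scores, for which $E[1/\pi_1(X)]=\infty$.

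## 6 A Numerical Example

Suppose that at every $x$,
$$p_{11}=p_{00}=\tfrac13,\qquad p_{10}=p_{01}=\tfrac16. \tag{6}$$
Under unconfoundedness, the ATE is $1/3$. Appendix B.3 derives the following curves.

| Model | $L(\theta)$ for $\theta<1/3$ | $\theta^\star$ |
|---|---|---|
| $H\perp\!\!\!\perp(A,Y)\mid X$ | $\frac13-\frac23\theta$ | $1/2$ |
| Unrestricted $H$, no covariate | $\frac12-\frac23\theta-\frac1{6-12\theta}$ | $1/4$ |
| Unrestricted $H$, atomless $X$ | $\frac13-\frac53\theta$ | $1/5$ |

Although $X$ is independent of $(A,Y)$, it changes the answer, because $H$ may depend on all three.

The example also shows that atoms matter. Let $X$ have an atom of mass $\delta$. Use (6) at that atom and set $Y=1-A$ elsewhere, so that $F_x=0$ off the atom. The last two rows differ by $4/45$ at $\theta=1/5$, so the two sides of (5) differ by $4\delta/45$ at $\theta=\delta/5$. Thus (5) holds for all conditional distributions if and only if $X$ is atomless, and its error bound has the right order.

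## 7 Conclusion

With a continuous covariate, a natural sensitivity problem in any finite model reduces to covariate-free programs and one multiplier per assumption. For confounding, the sharp bounds are available for every observed distribution, with no restriction on who is confounded. Two limitations remain. Theorem 1 keeps the variables other than $X$ discrete. Theorem 4 concerns only the confounding model and gives pointwise inference under a margin condition.

## Appendix A: General Sensitivity Theory

I use two published results.

- **Selection** (Kechris, 1995, Theorem 18.18). If $\mathcal X$ is standard Borel and a Borel subset of $\mathcal X\times\mathbb R^j$ has compact sections, then its projection on $\mathcal X$ is Borel, and it has a Borel selection over that projection.
- **Convexity** (Aumann, 1965, Theorems 1 and 4). If the sections are also nonempty and uniformly bounded, the integrals of the measurable selections against a finite atomless measure form a compact convex set.

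**Lemma 1 (Aggregation).** *Let $\Gamma(x)\subset[0,1]^K\times I$ be nonempty compact sets with Borel graph, where $I$ is an interval of length $B$. Let $\mathcal C$ be the set of expectations of their measurable selections. Put*
$$L(\theta)=\inf\{z:(v,z)\in\mathcal C,\ v\le\theta\},\qquad \psi_x(\lambda)=\min_{(v,z)\in\Gamma(x)}(z+\lambda\cdot v).$$
*Then $\mathcal C$ is compact, it is convex if $X$ is atomless, and the conclusions of Theorem 1(i) hold.*

*Proof.* Let $x_i$ be the atoms and $w_i$ their masses. Then $\mathcal C=\mathcal C_0+\sum_iw_i\Gamma(x_i)$, where the contribution $\mathcal C_0$ of the atomless part is compact and convex. Define $\overline{\mathcal C}$ by replacing each $\Gamma(x_i)$ with its convex hull. Both sets are continuous images of compact products, so both are compact.

Selecting pointwise minimizers shows that the minimum of $z+\lambda\cdot v$ over either set is $E[\psi_X(\lambda)]$. The minimax theorem on the compact convex set $\overline{\mathcal C}$ gives
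$$D(\theta)=\min\{z:(v,z)\in\overline{\mathcal C},\ v\le\theta\}\le L(\theta).$$

Suppose $D(\theta)$ is finite. The tuples $(g_0,g_1,\dots)\in\mathcal C_0\times\prod_i\operatorname{conv}\Gamma(x_i)$ that attain this minimum form a compact convex set. By the Krein–Milman theorem, we may choose an extreme tuple.

Suppose $K+1$ of its entries $g_i$, $i\ge1$, are not extreme in their hulls. For these, choose $d_i\ne0$ with $g_i\pm d_i\in\operatorname{conv}\Gamma(x_i)$. There are $b_i\in[-1,1]$, not all zero, for which the $v$-part of $\sum_ib_iw_id_i$ vanishes. Both perturbations $g_i\pm b_id_i$ are feasible, so by optimality the $z$-part vanishes too. This contradicts extremality.

Extreme points of $\operatorname{conv}\Gamma(x_i)$ lie in $\Gamma(x_i)$. Hence at most $K$ entries lie outside their $\Gamma(x_i)$. Replacing them by points of $\Gamma(x_i)$ raises each coordinate of $v$ by at most $\delta$, and raises $z$ by at most $B\delta$. If $K=1$, choose the replacement with smallest $v$, so that $v$ does not rise. ∎

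**Proof of Theorem 1.** Take $\Gamma(x)=\{(v(\eta),z(\eta)):\eta\in\mathcal H(p_x)\}$. Apply the selection theorem to the compact set of $\eta$ lying over each $(x,v,z)$. It shows that $\Gamma$ has Borel graph and that each selection of $\Gamma$ comes from a measurable $\eta(x)$. Lemma 1 gives (i). For atomless $X$ we have $\delta=0$, and $\mathcal C$ is compact and convex, which gives (ii).

For (iii), let $X$ take $N$ values with masses $w_i$, and put $M=\lceil N/\varepsilon\rceil$. For $j\in\{0,\dots,M\}^K$, let
$$\ell_i(j)=\min\{z(\eta):\eta\in\mathcal H(p_{x_i}),\ w_iv(\eta)\le j/M\}.$$
Feasibility of a rational polynomial system with fixed degree and number of variables is decidable in polynomial time (Renegar, 1992). Bisection therefore gives $\tilde\ell_i(j)\in[\ell_i(j)-\varepsilon,\ell_i(j)]$, with infinite values detected exactly.

Let $\widetilde L$ be the minimum of $\sum_iw_i\tilde\ell_i(j_i)$ subject to $\sum_ij_i\le M\theta+N\mathbf 1$. Dynamic programming over the at most $(NM+1)^K$ partial sums computes it. Rounding $Mw_iv(\eta(x_i))$ upward for an admissible map shows $\widetilde L\le L(\theta)$. Conversely, a feasible $(j_i)$ with finite value gives a map admissible at $\theta+\varepsilon\mathbf 1$ whose value is larger by at most $\varepsilon$. ∎

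## Appendix B: Results for Classic Confounding

### B.1 Proof of Theorem 2

*Fixing the unconfounded component.* Let $R$ be the sub-probability distribution of $(X,A,Y)$ on $\{H=0\}$. Any $R\le P$ of mass at least $1-\theta$ arises by setting $P(H=0\mid X,A,Y)=dR/dP$. Write $t_a(x)=P(H=0,A=a\mid x)$.

Complete the potential outcomes by conditionally independent draws, as follows. If $H=0$, $b\ne A$ and $t_b(X)>0$, draw $Y(b)$ from the distribution of $Y$ given $X$, $A=b$ and $H=0$. Call every other unobserved outcome *free*, and draw it from $\{0,1\}$ with any measurable mean depending on $(b,X,H)$. Given $X$, $H=0$ and $A=a$, the potential outcomes have a product distribution that does not depend on $a$. So (1) holds.

In any model satisfying (1) with this $R$, the non-free means are forced to take the values just used, and the construction can match the free means. The attainable values of $\tau$ therefore form an interval $I(R)$. By (2), its left endpoint is
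$$\tau_{\min}+E\sum_a(s-t_a)\overline W_a, \tag{7}$$
where $\overline W_a=E[W\mid X,A=a,H=0]$ if $t_a>0$, and $\overline W_a=0$ otherwise. We have $\overline W_a\ge m_a(t_a)$, with equality when $R$ takes the lowest values of $W$ in each arm, splitting an atom if needed. This proves (4) with an infimum.

*Attainment and duality.* Each $m_a$ is nonnegative, continuous on $(0,\pi_a]$ and zero at zero. Hence $F_x$ is lower semicontinuous. It is jointly Borel in $(x,t)$, and $0\le F_x\le k-1$. The sets
$$\Gamma(x)=\{(1-s,z):0\le t\le\pi(x),\ F_x(t)\le z\le k-1\}$$
are therefore compact. As in the proof of Theorem 1, they have Borel graph and their selections lift to measurable $t(x)$. Lemma 1 gives attainment in (4), formula (5) and the error bound.

By (5), $L(\theta)\le0$ exactly when $\tau_{\min}+E[\psi_X(\lambda)]\le\lambda\theta$ for all $\lambda\ge0$. Since $\psi_x(0)=0$, the formula for $\theta^\star$ follows.

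*The identified set is an interval.* Let $\tau(R)\in I(R)$ be the value obtained by giving each free $Y(b)$ the mean $\mu_b(X)=E[Y\mid X,A=b]$, taken as zero if $\pi_b(X)=0$. Every $R_u=(1-u)R+uP$, $u\in[0,1]$, is admissible. Along this path, the mean of $Y(b)$ in the unconfounded component is continuous in $u$ if $t_b(x)>0$, and it is constantly $\mu_b(x)$ if $t_b(x)=0$. By bounded convergence, $\tau(R_u)$ is continuous. Every $I(R)$ is thus connected to $\tau(P)$ within the identified set. Both endpoints are attained, the upper one by applying (4) to $-\gamma$. This completes (i) and (iii).

*Cutoffs.* Among the minimizers of (3), choose one with the largest $s$. If $t_a=0$, take $c_a=-1$. Otherwise, put $c_a=Q_a(t_a)$ and $M_a=\sum_{b\ne a}m_b(t_b)$. As a function of its $a$th coordinate $u$, the objective is a constant plus
$$g(u)=(s-t_a)m_a(u)+u(M_a-\lambda). \tag{8}$$
On any interval where $Q_a$ has a constant value $c$,
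$$m_a(u)=c-b/u\quad\text{for some }b\ge0, \tag{9}$$
so $g$ is concave there.

Suppose $t_a<T_a(c_a)$. Then $Q_a$ is constant on $[t_a,T_a(c_a)]$. Being left-continuous, it is continuous at $t_a$. So $g$ is differentiable at its interior minimizer $t_a$, and $g'(t_a)=0$. Concavity gives $g(T_a(c_a))\le g(t_a)$, contradicting the maximality of $s$. Hence $t_a=T_a(c_a)$. ∎

**Proof of Corollary 1.** Here $W=1\{A=Y\}$. A cutoff retains none of an arm, only its cell $W=0$, or all of it. Retaining both arms fully gives the first line. Removing exactly one cell with $W=1$ gives the second or third. Every other rule has $F_x=0$, and the smallest mass removed among them is $\min\{\pi_0,\pi_1,p_{00}+p_{11}\}$. ∎

**Proof of Corollary 2.** Under the added independence, write $h(x)=P(H=1\mid x)$. Then (7) equals $\tau_{\min}+E[(1-h(X))F_X(\pi(X))]$. In the unrestricted problem, removing the smaller arm costs mass at most $1/2$ and makes $F_x=0$. Therefore
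$$\psi_x(\lambda)\le\min\{F_x(\pi),\lambda/2\}\le(1-h(x))F_x(\pi)+\lambda h(x)/2.$$
Take expectations, use $E[h(X)]\le\theta$, and apply (5) at $\theta/2$. This proves the inequality.

For the last claim, let $Y=A$ with constant $\pi_1\in(0,1/2]$. Then $\tau_{\min}=0$, $\psi_x(\lambda)=\min(1,\lambda\pi_1)$ and $L_{\rm BK}(\theta)=1-\theta$. So $\theta^\star=\pi_1$ and $\theta^\star_{\rm BK}=1$. ∎

### B.2 Proof of Theorem 3

*(i)* Since $F_x$ is nondecreasing in each coordinate, some minimizer has $E[s(X)]=1-\theta$. For each $(x,a)$, fix a finite grid in $[0,\pi_a(x)]$ containing all values of $T_a$, including zero.

Suppose two coordinates of the minimizer are off their grids. Transfer population mass between them, holding $E[s(X)]$ fixed. The objective is concave in the transfer until a grid point is reached. If the coordinates belong to different values of $x$, this follows from (8) and (9). If they belong to the same $x$, then $s$ is fixed and each affected term $(s-t_a)(c-b/t_a)$ is concave.

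A concave function with an interior minimum is constant. By lower semicontinuity, an endpoint of the transfer is also a minimizer, and it has fewer off-grid coordinates. Repeating leaves at most one. Taking the grids to be exactly the values of $T_a$ proves (i).

*(ii)* Let $n_x$ be the number of units with $X=x$, and use the grid of multiples of $1/n_x$. At $\theta=j/n$, at most one count $n_xt_a(x)$ is a noninteger. The counts sum to $n-j$, so all are integers.

For each $x$ and $0\le i\le n_x$, compute the minimum of $n_xF_x$ over integer counts with total $i$. For two arms, sorting, cumulative sums and enumeration take $O(n_x^2)$ operations. For general $k$, fixing $i$ fixes $s$ and makes $F_x$ additive over arms. Dynamic programming over the arms present then takes $O(n_x^2)$ operations for each $i$. Finally, combine the covariate values by dynamic programming on the total retained count. This takes $O(n\sum_xn_x)=O(n^2)$ operations.

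*(iii)* The minimizer in (i) is rational and has polynomial length, so the problem is in NP.

For hardness, use distribution (6) at every $x$. Then $\tau_{\min}=-1/3$, and in both arms $m_a(u)=\max\{0,1-1/(6u)\}$. I claim that
$$F_x(t)+\tfrac53(1-s)\ge\tfrac23, \tag{10}$$
with equality exactly at $(\tfrac12,\tfrac12)$, $(\tfrac12,\tfrac16)$ and $(\tfrac16,\tfrac12)$.

The grid $\{0,\tfrac16,\tfrac12\}^2$ divides the domain into four rectangles. On each, the left side of (10) is concave in each coordinate, so it dominates the bilinear interpolation of its corner values. It equals $2/3$ at the three listed corners. It is at least $5/6$ at the others, where $s\le1/2$. Equality can therefore hold only on the two edges joining the listed corners. The function is strictly concave on those edges, which proves the claim.

Now $L(1/5)\le0$ means that some $t$ has $E[1-s]\le1/5$ and $E[F_X]\le1/3$. This happens exactly when $E[1-s]=1/5$ and (10) is an equality at every $x$. The equality cases have $1-s\in\{0,1/3\}$. Thus $L(1/5)\le0$ if and only if some set of covariate values has probability $3/5$.

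The NP-complete problem PARTITION (Karp, 1972) asks whether positive integers with total $2M$ have a subset with total $M$. Append the numbers $5M$ and $3M$, and divide all numbers by $10M$ to obtain the distribution of $X$. A subset has total $6M$ exactly when it contains $5M$, omits $3M$, and contains original numbers with total $M$. This completes the reduction. ∎

### B.3 The curves in Section 6

Since $F_x(\pi)=2/3$, the proof of Corollary 2 gives $L_{\rm BK}(\theta)=-\tfrac13+\tfrac23(1-\theta)$ on $[0,1]$.

Without covariates and for $\theta<1/3$, both coordinates of a feasible $t$ exceed $1/6$. By Theorem 3(i) and symmetry, $t=(\tfrac12,\tfrac12-\theta)$ is optimal. Substitution gives the second row.

For atomless $X$, (10) gives $L(\theta)\ge\tfrac13-\tfrac53\theta$. Equality is attained by using $(\tfrac12,\tfrac16)$ on a set of probability $3\theta$ and $(\tfrac12,\tfrac12)$ elsewhere.

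## Appendix C: Statistical Inference

### C.1 Proof of Proposition 1

Let $q$ be a finite measure on pairs $(a,w)$, with arm masses $t_a$, total mass $s$ and arm means $m_a$ (zero for empty arms). Put $f_a=(s-t_a)m_a$ and $J(q)=\sum_a(f_a-\lambda t_a)$.

Write the two distributions of $(X,A,W)$ as $\omega(dx)\xi_x$ and $\omega(dx)\xi'_x$, where $\omega=P_X+P'_X$. Since $J$ is positively homogeneous,
$$E_P[\psi_X(\lambda)]=\lambda+\int\min_{q\le\xi_x}J(q)\,\omega(dx),$$
and likewise for $P'$.

Given $q\le\xi_x$, let $\varepsilon_a$ be the mass lost in arm $a$ on passing to $q\wedge\xi'_x$. Construct $q'\le\xi'_x$ arm by arm.

- If $f_a<\lambda(t_a-\varepsilon_a)$, retain $q\wedge\xi'_x$. The new mean is at most $m_at_a/(t_a-\varepsilon_a)$, and the mass of the other arms does not increase. So $f_a-\lambda t_a$ rises by at most $2\lambda\varepsilon_a$.
- Otherwise, retain nothing. Then $f_a-\lambda t_a$, which was at least $-\lambda\varepsilon_a$, becomes zero.

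The sum $\sum_a\varepsilon_a$ is at most the mass of $(\xi_x-\xi'_x)_+$, whose integral is at most $\varepsilon$. By symmetry, the two values of $E[\psi_X(\lambda)]$ differ by at most $2\lambda\varepsilon$. The two values of $\tau_{\min}$ differ by at most $\varepsilon$. Finally, $0\le\psi_x\le k-1$, so the supremum in (5) may be restricted to $\lambda\le(k-1)/\theta$. ∎

### C.2 Proof of Theorem 4

Constants $C$ may change from line to line. They depend only on $k$, $\nu$, $\Lambda$ and the constants in the assumptions.

At the cutoffs $c=c(p,\lambda)$, put $r_a=(s-t_a)/t_a$ when $t_a>0$. Define
$$\varphi(a,w)=1\{w\le c_a\}\{M_a+r_a(w-m_a)-\lambda\}.$$
Then
$$\chi=\gamma_-+W+\varphi+\lambda(1-\theta),\qquad G(p,c,\lambda)=\lambda+\int\varphi p\,d\nu.$$

**Lemma 2 (Perturbation).** *Let $p=p_x$, let $p'$ be a probability density, and let $\lambda,\lambda'\in\Lambda$. Suppose $0<\Delta\le1$ and $\|p-p'\|_\infty+|\lambda-\lambda'|\le\Delta$. Use primes for quantities computed at $(p',\lambda')$, and put $e=\min\{1,\Delta/\kappa_\lambda(x)\}$. Then*
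$$|s-s'|+\|\varphi-\varphi'\|_{L^1(\nu)}\le Ce,\qquad
\Big|\int(\varphi'-\varphi)p\,d\nu+(\lambda'-\lambda)s\Big|\le C\Delta e.$$

*Proof.* Write $d=\nu(S_c\triangle S_{c'})$ and $\zeta=\Delta+d$.

*Step 1: optimality bounds the score.* Suppose $t_a>0$. In (8), we have $g(t_a)\le g(0)$, and the left derivative at $t_a$ is nonpositive. These say
$$r_am_a+M_a\le\lambda,\qquad r_a(c_a-m_a)+M_a\le\lambda.$$
Hence $-2\lambda\le\varphi\le0$ and $r_ac_a\le2\lambda$.

Retaining only the largest arm gives $F_x=0$, so optimality also implies $s\ge1/k$. Therefore $c_a/t_a=(r_a+1)c_a/s\le k(2\lambda+1)$. A positive $c_a$ lies in the support of $\nu_a$, so $\nu_a([0,c_a])\le Cc_a$. In summary,
$$c_a\le Ct_a,\qquad\text{and}\qquad\nu_a([0,c_a])\le Ct_a\ \text{ if }c_a>0. \tag{11}$$
The same holds for the primed quantities.

*Step 2: expansion at fixed cutoffs.* Compute $\tilde t_a,\tilde m_a,\tilde s$ from the density $p'$ and the cutoffs $c$. Direct calculation gives
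$$\lambda+\int\varphi p'\,d\nu-G(p',c,\lambda)=\sum_{a:\,c_a>0}(\tilde m_a-m_a)\Big\{\frac{s}{t_a}(\tilde t_a-t_a)+s-\tilde s\Big\}.$$
Arms with $c_a\le0$ contribute nothing, because both means vanish. For the other arms,
$$t_a(m_a-\tilde m_a)=\int_{w\le c_a}(w-\tilde m_a)(p-p')\,d\nu_a,\qquad|\tilde t_a-t_a|\le\Delta\,\nu_a([0,c_a]).$$
Since $|w-\tilde m_a|\le c_a$ in the integral, (11) makes both factors $O(\Delta)$. Applying this argument in both directions,
$$G(p',c,\lambda)=\lambda+\int\varphi p'\,d\nu+O(\Delta^2),\qquad G(p,c',\lambda')=\lambda'+\int\varphi'p\,d\nu+O(\Delta^2). \tag{12}$$

*Step 3: comparison of scores.* The function $f=p'1_{S_{c'}}-p1_{S_c}$ has $L^1$ norm at most $C\zeta$. So $|s-s'|$ and $|t_a-t'_a|$ are at most $C\zeta$.

Fix an arm and, by symmetry, suppose $c_a\le c'_a$. If $c'_a\le0$, both means vanish, as do both residual terms on their retained sets. Otherwise,
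$$t'_a(m'_a-m_a)=\int(w-m_a)f\,d\nu_a,$$
and (11) gives $|m_a-m'_a|\le C\zeta$. If also $t_a>0$, then $|r_a-r'_a|\le C\zeta/(t_at'_a)$. For $0\le w\le c_a$, it follows that
$$|r_a(w-m_a)-r'_a(w-m'_a)|\le c_a|r_a-r'_a|+r'_a|m_a-m'_a|\le C\zeta/t'_a.$$
This set of $w$ has measure at most $Ct'_a$, by (11). On $S_c\triangle S_{c'}$, both scores are bounded. Summing over arms gives $\|\varphi-\varphi'\|_{L^1(\nu)}\le C\zeta$.

*Step 4: the margin.* Define
$$\mathcal R=G(p,c',\lambda)-G(p,c,\lambda),\qquad\mathcal R'=G(p',c,\lambda')-G(p',c',\lambda').$$
Then $\mathcal R\ge\kappa_\lambda(x)d^2$ and $\mathcal R'\ge0$. The function $G$ is affine in $\lambda$, with slope equal to the removed mass. Both $\int_{S_{c'}}p\,d\nu$ and $\int_{S_c}p'\,d\nu$ equal $s+O(\zeta)$. So (12) yields
$$\mathcal R=\int(\varphi'-\varphi)p\,d\nu+(\lambda'-\lambda)s+O(\Delta\zeta), \tag{13}$$
$$\mathcal R'=\int(\varphi-\varphi')p'\,d\nu+(\lambda-\lambda')s+O(\Delta\zeta).$$
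Adding these and using Step 3 gives
$$\kappa_\lambda(x)d^2\le\mathcal R\le C\Delta(\Delta+d).$$
Hence $d\le\Delta$ or $\kappa_\lambda(x)d\le2C\Delta$. Since $d$ is bounded, $\zeta\le Ce$. Step 3 now gives the first claim, and (13) gives the second. ∎

**Proof of Theorem 4.** Integrating the tail bound in (b) gives
$$E\min\{1,\Delta/\kappa_\lambda(X)\}\le C\Delta^\alpha. \tag{14}$$
By (c), there is a deterministic sequence $\varepsilon_n$ with $\rho_n^\alpha+n^{-1/2}=o(\varepsilon_n)$ and $\varepsilon_n^{1+\alpha}=o(n^{-1/2})$.

Adding the optimality inequalities at two multipliers shows that $s(p,\lambda)$ is nondecreasing in $\lambda$. So $\vartheta$ and $\hat\vartheta$ are nonincreasing. At the two points $\lambda_\theta\pm\varepsilon_n$, Lemma 2, (14) and Chebyshev's inequality give
$$\hat\vartheta-\vartheta=O_P(\rho_n^\alpha+n^{-1/2})=o_P(\varepsilon_n).$$
By (a), $|\hat\lambda-\lambda_\theta|\le\varepsilon_n$ with probability tending to one. With probability tending to one, Lemma 2 therefore applies at every $x$ with $\lambda=\lambda_\theta$, $\lambda'=\hat\lambda$, $p'=\hat p_x$ and $\Delta=2\varepsilon_n$.

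Condition on the first two folds. The fitted score minus the true score is $\hat\varphi-\varphi+(\hat\lambda-\lambda_\theta)(1-\theta)$, and $E[s(p_X,\lambda_\theta)]=1-\theta$. By Lemma 2 and (14), this difference has mean $O(\varepsilon_n^{1+\alpha})$. Since the scores and densities are bounded, its second moment is $O(\varepsilon_n^\alpha)$. Chebyshev's inequality, applied to each rotation, gives
$$\hat L=\frac1n\sum_{i=1}^n\chi(A_i,W_i;p_{X_i},\lambda_\theta)+o_P(n^{-1/2}).$$

The summands are bounded and have mean $\tau_{\min}+E[\psi_X(\lambda_\theta)]-\lambda_\theta\theta$. By Theorem 2(iii), this is at most $L(\theta)$. It is also the value in (4) of the cutoff rule at $\lambda_\theta$, which is feasible because $\vartheta(\lambda_\theta)=\theta$. It therefore equals $L(\theta)$, and the central limit theorem applies. Consistency of the sample variance follows from the $L^2$ convergence of the fitted scores. ∎

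### C.3 The margin condition for binary variables

There are nine retained sets $S_c$. For each, $G$ is a polynomial that is affine in each of $\pi_1,\mu_0,\mu_1$.

These polynomials are distinct for every $\lambda>0$. To see this, write $\bar w_1=\mu_1$ and $\bar w_0=1-\mu_0$, and evaluate at $\pi_a=1$ and $\bar w_{1-a}=0$. The result is $\lambda$, $\lambda\bar w_a$ or $0$, according to whether arm $a$ retains nothing, only $W=0$, or everything. By compactness of $\Lambda$, the largest absolute coefficient of each pairwise difference is bounded away from zero.

For numbers $f_0,f_1$, the set $\{y\in[0,1]:|f_0+yf_1|\le u\}$ has length at most
$$\min\{1,\ 4u/\max(|f_0|,|f_1|)\}.$$
Use induction on the number of variables, integrating as in (14). It shows that each pairwise difference has absolute value at most $u$ on a set of volume at most $C_\alpha u^\alpha$, for every $\alpha<1$.

Since $\nu$ has total mass four, $\kappa_\lambda$ is at least the smaller of $1$ and one sixteenth of the least absolute pairwise difference. A bounded density for $(\pi_1,\mu_0,\mu_1)(X)$ therefore implies condition (b). ∎
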